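# Gapped vegetation patterns near a tipping point: crown/root allometry and a proof of snaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical continuation suggests that clusters of vegetation gaps in the interaction-redistribution model lie on two curves that fold infinitely often. We prove that such curves exist in the full one-dimensional nonlocal model, with biomass-dependent crown and root ranges, for an open set of parameters. One curve carries odd numbers of gaps and the other even numbers. Along each curve the number of gaps is unbounded and the aridity has infinitely many turning points, and infinitely many clusters coexist at one aridity. The result holds on the dense cover for allometric exponents $0\le p\le 1/4$. It holds on the sparse cover created by allometry for $0<p\le 2/5$, which includes the measured value $p=1/3$. On the sparse cover, arbitrarily many of the clusters can be made linearly stable to symmetric perturbations. The proof uses neither computer assistance nor exponential asymptotics.

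## 1. Introduction

In drylands, plants help their close neighbours through shade and shelter, and compete with more distant ones through their roots. The interaction-redistribution model describes these feedbacks with a single biomass density [1]. Its allometric version lets both ranges grow as a power $p$ of the biomass, and field measurements give $p=1/3$ [2]. The influence of root allometry on the linear instability has recently been analysed in a related model [3].

Gaps may also occur in finite clusters surrounded by uniform vegetation. Cisternas, Escaff, Clerc, Lefever and Tlidi [4] computed such clusters in the allometric model and followed them through a few folds. By analogy with the Swift–Hohenberg equation [5, 6], they described the complete diagram as two snaking curves with infinitely many folds.

Diagrams of this kind are difficult to establish. The theorems of Beck et al. [7] and Sandstede [8] concern four-dimensional ordinary differential equations, and assume a closed loop of fronts between the uniform and periodic states. Such loops have been verified with computer assistance for particular local equations [9]. Near a degenerate Turing point the width of the snake is exponentially small and has been calculated formally [10]. Analytic proofs are available on lattices [11]. We know of no published proof for a nonlocal vegetation model.

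Here we give such a proof for the model of [4]. We work near a point where a tipping point of the uniform cover coincides with a Turing instability. Staal and Doelman [12] formally derived the amplitude equations at such a point for local models and studied their plane waves. We show that these equations have a transverse front that approaches the periodic pattern through damped oscillations of the envelope.

This leads to an alternative. If the aridity at which the front is stationary depends on the phase of the pattern, the curves snake in the usual way. If it does not, the envelope oscillations force infinitely many folds, as in the collapsed snaking between uniform states studied by Knobloch and Wagenknecht [13]. Collapsed snaking of envelopes has been observed numerically in forced systems [14]. Both cases give infinitely many folds, so no exponentially small term has to be evaluated.

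Section 2 introduces the model and its uniform covers. Section 3 locates suitable parameters, reduces the steady problem and constructs the front. Section 4 proves snaking (Theorem 1) and stability (Theorem 2).

## 2. The allometric interaction-redistribution model: uniform covers and tipping points

In one dimension the biomass density $b>0$ obeys [4]

$$\partial_t b=F_f\,(b+dF_d)(1-F_c)-\mu b, \tag{1}$$

where $\mu$ is the aridity. Facilitation, competition and seed dispersal are given by

$$F_f=\exp\Big(\frac1{2L_a}\int e^{-|y|/(L_1b^p)}\,b\,dy\Big),\qquad F_c=\frac{\int e^{-|y|/(L_2b^p)}\,b\,dy}{\int e^{-|y|/(L_2b^p)}\,dy},\qquad F_d=\frac1{\sqrt\pi L_d}\int e^{-y^2/L_d^2}\,b\,dy .$$

Under every integral $b$ means $b(x+y)$. Thus a range of influence belongs to the plant that exerts it.

Put $\Gamma=L_1/L_a$ and $\theta=d/(1+d)$. Uniform covers satisfy

$$\mu=(1+d)M(b),\qquad M(b)=e^{\Gamma b^{1+p}}(1-b).$$

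A tipping point $b_*$ is a critical point of $M$, so that

$$\Gamma(1+p)\,b_*^{1+p}=\chi,\qquad \chi:=\frac{b_*}{1-b_*}.$$

We use $\chi>0$ as a parameter in place of $\Gamma$. Since $b_*^2(\ln M)''(b_*)=\chi(p-\chi)$, there are two kinds of tipping point. For $\chi>p$, the point $b_*$ ends the **dense** cover. For $\chi<p$, it ends the **sparse** cover, and this case requires allometry.

Write $b=b_*(1+a)$ and $\mu=(1+d)M(b_*)e^{\eta}$. Then (1) becomes

$$\partial_ta=\mu(1+a)\big(e^{\Phi(a)-\eta}-1\big),\qquad \Phi=\ln\frac{F_f(1-F_c)}{M(b_*)}+\ln\Big(1+\theta\Big(\frac{F_d}{b}-1\Big)\Big). \tag{2}$$

The steady states solve $\Phi(a)=\eta$.

## 3. Linear stability analysis and pattern formation near a tipping point

### 3.1. Turing–fold points

Take $L_1b_*^p$ as the unit of length. For a wavenumber $k$, set $s=k^2$, $\varrho=(L_2/L_1)^2$, $\omega=(1-p)/(1+p)$ and

$$f=\frac{1+\omega s}{(1+s)^2},\quad K=\frac1{1+\varrho s},\quad \tilde K=pK(2K-1),\quad m=f-K,\quad j=1-e^{-sL_d^2/4}.$$

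Square brackets after a symbol denote the corresponding Fourier multiplier.

Biomass $b$ at one point contributes to $\ln F_f$ a kernel with transform $\Gamma b^{1+p}/(1+s(1+a)^{2p})$. Its weight in $F_c$ has transform proportional to
$$\frac{(1+a)^p}{1+\varrho s(1+a)^{2p}}=K+\tilde Ka+O(a^2).$$
Expanding (2) therefore gives $\Phi=\Lambda[a]+Q(a,a)+O(a^3)$, with the spectrum

$$\Lambda(k)=\chi m-\theta j$$

and the symmetric bilinear form determined by

$$Q(a,a)=\frac{p\chi}2(f+2sf_s)[a^2]-\chi\big(\tilde K[a^2]-K[a]\tilde K[a]\big)-\frac{\chi^2}2K[a]^2+\theta\,a\,j[a]-\frac{\theta^2}2j[a]^2. \tag{3}$$

A parameter set with $\theta=\theta_*\in(0,1)$ is a **Turing–fold point** if $\Lambda\le0$, its only real zeros are $0$ and $\pm k_c\neq0$, and
$$D_0=-\tfrac12\Lambda''(0)>0,\qquad D_1=-\tfrac12\Lambda''(k_c)>0.$$

Let $q_0,q_1,q_2$ be the symbol of $Q$ at the wavenumber pairs $(0,0)$, $(0,k_c)$, $(k_c,-k_c)$. Using $\theta_*j=\chi m$ at $k_c$, we obtain from (3)

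$$\begin{aligned}
q_0&=\tfrac12\chi(p-\chi),\\
q_1&=\tfrac12\chi\big\{(1+p)m+2psm_s+(p-\chi)K\big\},\\
q_2&=\chi\big\{m-\tfrac12p+pK^2(2K-1)-\tfrac12\chi(K^2+m^2)\big\},
\end{aligned} \tag{4}$$

with all functions evaluated at $k_c$. Define

$$h=\Big(\frac{q_0D_1}{6q_1D_0}\Big)^{1/2},\qquad \tau=\frac{D_0}{D_1},\qquad g=\Big|\frac{6q_0}{q_2}\Big|^{1/2}.$$

We call the point **admissible** if $q_0q_1>0$ and $q_0q_2<0$, and if in addition $g\ge4$ when $q_0>0$. The last condition will place the troughs of the pattern below the surrounding cover.

**Proposition 1.** *Admissible points with $L_2>L_1$ and arbitrarily small $h$ exist:*

1. *on the sparse cover for each $0<p\le2/5$, with $\tau$ confined to a compact subset of $(0,\infty)$;*
2. *on the dense cover for each $0\le p\le1/4$.*

*Proof.* The derivative $m_s$ has the sign of
$$\varrho(1+s)^3-(2-\omega+\omega s)(1+\varrho s)^2.$$
The coefficients of $1$, $s^2$ and $s^3$ are $\varrho-2+\omega$, $\varrho\{3-2\omega-(2-\omega)\varrho\}$ and $\varrho(1-\omega\varrho)$. Suppose that $\varrho\ge1/\omega$ and $\varrho>2-\omega$. These coefficients are then positive, negative and nonpositive, respectively. By Descartes' rule, $m$ has exactly one critical point $s_0>0$, a nondegenerate positive maximum.

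Set $\theta_*=\chi\max_{s>0}(m/j)$ and let $L_d\to\infty$. For small $s$ we have $m/j\le C(s+4L_d^{-2})$. Away from $s=0$ we have $j\to1$ in $C^2$. Hence the maximum of $m/j$ is unique and nondegenerate, and $k_c^2\to s_0$. Moreover $\theta_*\to\chi m(s_0)$, $D_0\to\infty$, and $D_1$ has a positive limit. These statements are locally uniform in $\varrho$. We thus have a Turing–fold point for large $L_d$ whenever $\chi m(s_0)<1$.

*Sparse cover.* First evaluate (4) at $\chi=p$ and $s=s_0$:
$$q_2/p=m-\tfrac12p+pK^2(2K-\tfrac32)-\tfrac12pm^2.$$
For $\varrho=1/\omega$,
$$m=\frac{(1-\omega)^2s}{(1+s)^2(\omega+s)}\le\frac{p^2}{1-p^2}<\frac p2 .$$
At the maximum, $K=2s/(1+s)$. Since also $K\le1/(1+s)$, we get $K\le2/3$, and so $q_2<0$. As $\varrho\to\infty$, we have $m(s_0)\to1$ and $K(s_0)\to0$, so $q_2/p\to1-p>0$.

Fix a large $\varrho_1$ and then a large $L_d$, so that $q_2$ has opposite signs at the ends of $[1/\omega,\varrho_1]$. As $\chi\uparrow p$, $q_0\downarrow0$. The intermediate value theorem then gives a $\varrho$ with $q_2=-q_0/4$, for which $g=\sqrt{24}$. At $k_c$ we have $\chi m_s=\theta_*j_s>0$, so $q_1$ stays bounded below by a positive constant. The numbers $D_0,D_1$ stay in a compact subset of $(0,\infty)$. Hence $h\to0$.

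*Dense cover.* Take $\chi=8/5$ and choose $\varrho$ so that $K(s_0)=1/3$. With $z=1/(1+s_0)$, the condition $m_s=0$ reads
$$z(1-z)\{1+(1-\omega)(2z-1)\}=\tfrac29 .$$
Since $0\le1-\omega\le2/5$, this has a root in $[2/3,\,0.76]$. The corresponding $\varrho=2z/(1-z)$ is at least $4$. Eliminating $\omega$ gives
$$m(s_0)=\frac13+\frac{(z-2/3)^2}{2z-1}\in\big[\tfrac13,\,0.36\big).$$
Thus $\chi m<1$, and in the limit $L_d\to\infty$,
$$\frac{2q_1}\chi\le\frac54m-\frac9{20}<0,\qquad \frac{q_2}\chi=m-\frac45m^2-\frac4{45}-\frac{29p}{54}\ge\frac7{45}-\frac{29}{216}>0 .$$
Finally $q_0<0$, and $h\to0$ because $D_0\to\infty$. ∎

### 3.2. Reduction of the steady problem

Fix an admissible point and unfold it by

$$\theta=\theta_*+\varepsilon^2\theta_1,\qquad \theta_1=\frac{4q_1D_0h}{q_0\,j(k_c)}>0,\qquad \eta=\varepsilon^4\,\frac{D_0^2h^2}{q_0}(1+3h\nu). \tag{5}$$

Thus $\varepsilon$ fixes the dispersal $d$, and $\nu\in[-1,1]$ measures the aridity. From now on, primes refer to $X=\varepsilon x$.

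**Lemma 1.** *On any fixed ball of $\mathbb C^2\times\mathbb R^2$, and for small $\varepsilon$, there is an autonomous system*

$$\begin{aligned}
A'&=i\varepsilon^{-1}k_cA+A_1+O(\varepsilon), & A_1'&=i\varepsilon^{-1}k_cA_1+VA+O(\varepsilon),\\
V'&=V_1+O(\varepsilon), & V_1'&=(1-hV)(1-3hV)-h\nu-|A|^2+O(\varepsilon),
\end{aligned} \tag{6}$$

*reversible under $(A,A_1,V,V_1)\mapsto(\bar A,-\bar A_1,V,-V_1)$, whose complete solutions in the ball give steady states*

$$a=\varepsilon^2\frac{D_0h}{|q_0|}\Big\{\operatorname{sgn}(q_0)(2-3hV)-g\operatorname{Re}A+O(\varepsilon)\Big\}. \tag{7}$$

*The remainders are functions of the state and of $\nu$, bounded as stated in $C^4$. Symmetric solutions give even steady states.*

*Proof.* We follow the centre-manifold construction for nonlocal equations [15, 16]. Keep $\Lambda$ fixed at $\theta_*$ and put $N(a)=\Phi(a)-\eta-\Lambda[a]$.

In a thin complex strip, $\Lambda$ is analytic, has only its three double zeros, and equals $-\theta_*+O(k^{-2})$. Hence, for a real constant $c_1$,
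$$-\frac1\Lambda=\frac1{D_0k^2}+\sum_\pm\Big(\frac1{D_1(k\mp k_c)^2}\pm\frac{c_1}{k\mp k_c}\Big)+\hat{\mathcal T},$$
where $\mathcal T$ is a multiple of the Dirac mass plus an even, exponentially decaying function. A bounded function $a$ therefore solves $\Lambda[a]=-N(a)$ if

$$\begin{gathered}
a=\mathsf B+\mathsf A+\bar{\mathsf A}+\mathcal T*N,\qquad \partial_x\mathsf B=\mathsf B_1,\qquad \partial_x\mathsf B_1=-N/D_0,\\
(\partial_x-ik_c)\mathsf A=\mathsf A_1+ic_1N,\qquad (\partial_x-ik_c)\mathsf A_1=-N/D_1 .
\end{gathered} \tag{8}$$

The value $N(a)(x)$ is a smooth function of $a(x)$ and of finitely many integrals $\int W(y,a(x+y))\,dy$. All $a$-derivatives of each $W$ decay exponentially in $y$. Replace $a$ inside $N$ by a smooth pointwise cutoff, and let $C_\gamma$ be the space of continuous functions with norm $\sup e^{-\gamma|x|}|a|$. For small weights, $N$ then has an arbitrarily small Lipschitz constant on $C_\gamma$. It is of class $C^n$ from $C_\gamma$ to $C_{\gamma'}$ whenever $\gamma'>n\gamma$.

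Prescribe $Y=(\mathsf A,\mathsf A_1,\mathsf B,\mathsf B_1)$ at $x=0$. Variation of constants turns (8) into a contraction for $a$. By the theorem on contractions on a scale of Banach spaces [17], the two properties just stated make the fixed point a $C^n$ function of $(Y(0),\theta,\eta)$ with values in $C_{\gamma'}$. Here $n$ is any prescribed integer.

Uniqueness and translation invariance show that $a(x)$ and $N(a)(x)$ are $C^n$ functions of $(Y(x),\theta,\eta)$. So (8) closes to a differential equation for $Y$, which is reversible by reflection symmetry. The cutoff is inactive along small solutions.

Scale $(\mathsf B,\mathsf A)=\varepsilon^2(a_0,a_1)$, and scale $\mathsf B_1,\mathsf A_1$ by $\varepsilon^3$. Then $N$ is $\varepsilon^4$ times a quadratic polynomial in $(a_0,a_1,\bar a_1)$, up to $O(\varepsilon^5)$. One averaging step removes the terms that do not commute with the fast rotation. This step is a polynomial change of variables, $O(\varepsilon)$-close to the identity, and it preserves reversibility. In the rotating frame, the terms that remain at leading order are

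$$D_0a_0''+q_0a_0^2+2q_2|a_1|^2=\eta/\varepsilon^4,\qquad D_1a_1''+\big(2q_1a_0-\theta_1j(k_c)\big)a_1=0. \tag{9}$$

This is the steady AB-system of [12]. The substitution
$$a_0=\frac{D_0h}{q_0}(2-3hV),\qquad a_1=-\frac{D_0hg}{2|q_0|}A$$
gives (6) and (7). ∎

### 3.3. The front between the uniform cover and the periodic pattern

For $\varepsilon=0$ and a real amplitude $R$ in the rotating frame, (6) becomes

$$R''=VR,\qquad V''=(1-hV)(1-3hV)-h\nu-R^2. \tag{10}$$

This system has the first integral
$$\mathcal H=\tfrac12V'^2-R'^2+VR^2-(1-h\nu)V+2hV^2-h^2V^3 .$$

The periodic pattern is the equilibrium $V=0$, $R^2=1-h\nu$, where $\mathcal H=0$. With $c=\sqrt{1+3h\nu}$, the uniform cover is the hyperbolic equilibrium $R=0$, $V_\infty=(2+c)/(3h)$. It has the homoclinic orbit
$$R=0,\qquad \bar V_{h,\nu}(X)=\frac{2(1-c)}{3h}+\frac ch\tanh^2\!\big(\sqrt{ch/2}\,X\big).$$
As $h\to0$, this profile tends locally uniformly to $\bar V_{0,\nu}=X^2/2-\nu$, and (10) tends to

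$$R''=VR,\qquad V''=1-R^2. \tag{11}$$

The eigenvalues at $(R,V)=(1,0)$ satisfy $\lambda^4=-2$. They are $\pm\lambda_0$ and $\pm\bar\lambda_0$, where
$$\lambda_0=\omega_0(1+i),\qquad \omega_0=2^{-1/4}.$$

System (11) has the Thomas–Fermi–von Weizsäcker form. The next proof borrows the variational and positivity arguments of that theory [18].

**Lemma 2.** *System (11) has a solution with $R>0$ that converges to $(1,0)$ as $X\to+\infty$, and for which $R$ and $V-X^2/2$ decay faster than any exponential as $X\to-\infty$. Its variational equation has no nonzero solution that decays exponentially at both ends.*

*Proof.* Put $S(X)=\int_{-\infty}^XR^2$ and minimize
$$J(R)=\int_{\mathbb R}R'^2+\frac12\int_{-\infty}^0\big(S^2+2|X|S\big)+\frac12\int_0^\infty(S-X)^2 .$$
All terms are nonnegative. The value is finite for a smooth $R$ with $R=0$ on $X\le-1$, $R=1$ on $X\ge1$ and $S(1)=1$.

Since $S$ is monotone, a minimizing sequence has $S$ locally bounded and $S(X)\le C/X^2$ for $X<0$. The sequence is therefore bounded in $H^1_{\rm loc}$ and loses no mass at $-\infty$. Lower semicontinuity gives a minimizer, which we may take nonnegative.

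Let $V'=X-S$. Compactly supported variations that preserve the mass on an interval containing their support give $R''=VR$. The Lagrange multiplier is the additive constant in $V$. So (11) holds, and $R>0$ by uniqueness for the initial value problem.

On $(0,\infty)$ both $R'$ and $V'$ are square integrable. Hence the oscillations of $R$ and $V$ on $[X,X+1]$ tend to zero. Testing the two equations against translates of a fixed bump function gives first $R\to1$ and then $V\to0$. The derivatives also tend to zero, by (11).

As $X\to-\infty$, $V\to+\infty$. The square-integrable solution $R$ therefore decays faster than any exponential, and so does $S$. Thus $V-X^2/2$ converges equally fast to a constant. That constant is zero because $\mathcal H=0$.

Finally, suppose that $\alpha''=V\alpha+Ry$ and $y''=-2R\alpha$, with exponential decay at both ends. Integration by parts gives
$$\int(\alpha'^2+V\alpha^2)+\frac12\int y'^2=0 .$$
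The first integral is nonnegative, because $-\partial_X^2+V$ annihilates the positive function $R$. Hence $y=0$, and then $\alpha=0$. ∎

The uniform cover moves to infinity as $h\to0$, so we must check that its unstable manifold converges.

**Lemma 3.** *There is an $X_0$ such that, for small $r$, $\nu$ and $h\ge0$, system (10) has a solution on $X\le-X_0$ with $R(-X_0)=r$ and*
$$R=O(e^X),\qquad V-\bar V_{h,\nu}=O(e^X).$$
*These bounds are uniform and hold also for two derivatives in $(r,\nu)$. The data at $-X_0$ converge in $C^1$, as functions of $(r,\nu)$, when $h\to0$.*

*For $h=0$, the orbits of this family sweep out a three-dimensional manifold $\mathcal W\subset\mathbb R^4\times\mathbb R_\nu$ containing the front of Lemma 2. Along the front, $\mathcal W$ is transverse to $W^s(1,0)\times\mathbb R_\nu$.*

*Proof.* With $y=V-\bar V_{h,\nu}$, the equations read
$$(-\partial_X^2+\bar V_{h,0})R=-(\bar V_{h,\nu}-\bar V_{h,0}+y)R,\qquad y''=(6h^2\bar V_{h,\nu}-4h)y+3h^2y^2-R^2 .$$
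Use the norm $\sup_{X\le-X_0}e^{-(X+X_0)}|\cdot|$. For $X_0\ge3$ and small $h$ we have $\bar V_{h,0}\ge3$. By the maximum principle, the Dirichlet inverse of $-\partial_X^2+\bar V_{h,0}$ has norm at most $1/2$. Double integration from $-\infty$ has norm $1$.

Also $h^2\bar V_{h,\nu}=O(h)$, and the first two $\nu$-derivatives of $\bar V_{h,\nu}$ are uniformly bounded. The equations therefore define a contraction on a small ball, uniformly in $h$ and $X_0$, with uniform bounds on two parameter derivatives.

Every locally uniform limit as $h\to0$ solves the problem for $h=0$, whose small solution is unique. The bounds on second derivatives upgrade this convergence to $C^1$. For large $X_0$, uniqueness also places the front in the family, with $\nu=0$.

For $h=0$ we have $\mathcal H=\nu$ on $\mathcal W$ and $\mathcal H=0$ on $W^s(1,0)$. A common tangent vector therefore has no $\nu$-component, so it combines the flow direction and $\partial_r$. Lemma 2 excludes a $\partial_r$-component. The two three-dimensional tangent spaces thus meet in a line in $\mathbb R^5$, which is transversality. ∎

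## 4. Clusters of gaps and their snaking bifurcation

### 4.1. Two curves with infinitely many folds

A *fold* is a local extremum of the aridity along a curve of steady states. Put $T=2\pi\varepsilon/k_c$, $t^+=0$ and $t^-=T/2$.

**Theorem 1.** *There are constants $h_0,L_0,C>0$ with the following property. Take an admissible point with $h\le h_0$, and let $\varepsilon>0$ be sufficiently small. Then (1) has two $C^1$ curves*
$$L\longmapsto\big(b_L^\pm,\mu^\pm(L)\big),\qquad L\ge L_0,$$
*of distinct, positive, even steady states. Let $\nu^\pm(L)$ correspond to $\mu^\pm(L)$ through (5).*

**(a)** *Each $b_L^\pm$ converges exponentially to a linearly stable uniform cover. Its central patterned region contains $k_cL/(\pi\varepsilon)+O(1)$ gaps, that is, local minima lying below this cover. Their number is odd for $b_L^+$ and even for $b_L^-$.*

**(b)** *There is a continuous $T$-periodic function $\hat\nu$ such that*
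$$|\nu^\pm(L)-\hat\nu(t^\pm-L)|\le Ce^{-L}.$$
*On each curve there is an increasing sequence $L^{(n)}\to\infty$, with $L^{(n)}\le Cn$, such that*
$$(-1)^n\big\{\nu^\pm(L^{(n)})-\hat\nu(t^\pm-L^{(n)})\big\}\ge C^{-1}e^{-2L^{(n)}}.$$

**(c)** *Each curve has infinitely many folds. There is an aridity at which both curves contain infinitely many steady states.*

*Proof.* We treat (6) as a perturbation of (11), taking first $h$ and then $\varepsilon$ small. The construction also applies to (10) and (11) themselves, with $t=X$ below.

*Step 1: coordinates near the periodic pattern.* Near $|A|=1$, write
$$A=Re^{i\vartheta},\qquad A_1=(R_1+i\kappa/R)e^{i\vartheta}.$$
Since $\vartheta'=k_c/\varepsilon+O(1)$, we may use $t=\varepsilon\vartheta/k_c$ as the independent variable. The resulting system is $T$-periodic and reversible. Uniformly in $t$, it is $C^4$-close to
$$R_{tt}=VR+\kappa^2/R^3,\qquad V_{tt}=1-R^2,\qquad \kappa_t=\nu_t=0 .$$
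A solution is symmetric if $R_1=V_1=0$ at $t^+$ or at $t^-$.

Start at $t=0$ with $R_1=V_1=0$ and require $(2/T)(R_1,V_1)(T/2)=0$. This equation is a small perturbation of $(VR+\kappa^2/R^3,\,1-R^2)=0$. The implicit function theorem gives a family of symmetric $T$-periodic solutions, labelled by small $\mathbf c=(\kappa(0),\nu)$.

Use $\mathbf c$ in place of $(\kappa,\nu)$, and let tildes denote deviations from this family. Set
$$w=\tilde R-\frac{i\tilde V}{\sqrt2},\qquad w_1=\tilde R_1-\frac{i\tilde V_1}{\sqrt2},\qquad \xi=w+\frac{w_1}{\lambda_0},\qquad \zeta=w-\frac{w_1}{\lambda_0}.$$
The symmetry condition becomes $\xi=\zeta$ at $t^\pm$, and the system becomes

$$\xi_t=\lambda_0\xi+G_1,\qquad \zeta_t=-\lambda_0\zeta+G_2,\qquad \mathbf c_t=G_3, \tag{12}$$

with $G=0$ at $\xi=\zeta=0$. After a cutoff outside a small fixed box, $G$ is globally Lipschitz with constant $\delta=1/100$. In particular $|G|\le\delta(|\xi|+|\zeta|)$.

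*Step 2: entry surfaces.* For small $\delta_1$, the front of (11) crosses $\Sigma=\{|\zeta|=\delta_1\}$ transversally. By Lemma 3, $T\mathcal W$ contains a plane complementary to the centre-stable directions. The linearized flow along the front carries this plane towards the unstable $\xi$-plane.

We can therefore fix $\delta_1$ so that, near the crossing point, $\mathcal W\cap\Sigma$ is a graph over $\xi$ with slope below $1/2$. The parameter $\nu$ is one of the coordinates $(r,\nu)$ on this surface. Hence, at the crossing point,
$$d\nu=\operatorname{Re}(\beta\,d\xi)\qquad\text{with }\beta\ne0 .$$

Lemma 3 gives a $C^1$-close surface for (10). To pass to (6), consider its flow over a multiple of $T$ that tends to $1$. The fast rotation drops out of this map, which converges in $C^4$ to the time-one map of the averaged system. The hyperbolic equilibrium and compact parts of its unstable manifold therefore converge in $C^1$, including their dependence on $\nu$. The limiting manifold is the one for (10), rotated through all phases.

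Consequently, the points of the unstable manifolds that enter through this part of $\Sigma$ at time $t_0$ form a graph $\mathcal G(t_0)$ over a fixed $\xi$-disc. This graph is $C^1$ and $T$-periodic in $t_0$. As a function of $\xi$ it is uniformly $C^1$-close to the limiting graph. If the disc is small, any two of its points satisfy

$$|\Delta\nu-\operatorname{Re}(\beta\Delta\xi)|\le\tfrac12|\beta\Delta\xi| . \tag{13}$$

Extend the graphs to all $\xi\in\mathbb C$, with slope at most $1$. To do so, compose with a smooth $1$-Lipschitz map into the disc that is the identity on a smaller disc.

*Step 3: localized states and fronts.* Take two solutions of (12) starting on $\mathcal G(t_0)$. The ratio $u=|(\Delta\zeta,\Delta\mathbf c)|/|\Delta\xi|$ satisfies
$$u_t\le-\omega_0u+\delta(1+u)^2 .$$
Thus $u\le1$ for $t\ge t_0$, and $u\le1/4$ for $t\ge t_0+2$. It follows that

$$|\Delta\xi_t-\lambda_0\Delta\xi|\le2\delta|\Delta\xi| . \tag{14}$$

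The map $\xi(t_0)\mapsto\xi(t_0+L)$ is expanding, and hence is a diffeomorphism of $\mathbb C$. For $L\ge2$, the image of $\mathcal G(t_0)$ is a graph with slope at most $1/4$. It meets $\xi=\zeta$ exactly once, and transversally. We call the corresponding solution the *matched solution*. It is $C^1$ in $(t_0,L)$.

Along a single solution, the ratio $v=|\xi|/|\zeta|$ satisfies

$$v_t\ge2\omega_0v-\delta(1+v)^2. \tag{15}$$

The region $|\xi|>|\zeta|$ is therefore forward invariant. So the matched solution has $|\xi|\le|\zeta|$ throughout $[t_0,t_0+L]$. Any solution with this property satisfies

$$|\zeta_t+\lambda_0\zeta|\le2\delta|\zeta| , \tag{16}$$

and its $\mathbf c$-component changes by less than $\delta_1$.

Consider the initial points for which $|\xi|\le|\zeta|$ on $[t_0,t_0+L]$. These sets are compact, nonempty and nested as $L$ increases. By (14) and (16), their diameters are at most $2\delta_1e^{-2(\omega_0-2\delta)L}$. They shrink to one point, whose solution $(\hat\xi,\hat\zeta,\hat{\mathbf c})$ is a front. By (15), it satisfies $|\hat\xi|\le|\hat\zeta|/4$. Denote its aridity by $\hat\nu(t_0)$.

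The initial point of this front is a uniform limit of those of the matched solutions. It is therefore continuous in $t_0$ and in the perturbation, and it is $T$-periodic in $t_0$. For (11) it is the crossing point of Step 2. Hence, for small perturbations and $L\ge L_0$, the front and the matched solution both start on the unmodified graph and stay where the cutoff is inactive.

Now put $t_0=t^\pm-L$. The matched solution comes from the uniform equilibrium and meets the symmetry section at $t^\pm$. By reversibility it is homoclinic, and Lemma 1 turns it into $b_L^\pm$. The profiles are distinct, because $L$ is the $t$-distance from the first visit to the entry surface to the centre.

*Step 4: proof of (b).* Let $\Delta$ denote the matched solution minus the front with the same $t_0$. At the final time $t^\pm$,
$$\Delta\xi-\Delta\zeta=\hat\zeta-\hat\xi,\qquad |\Delta\zeta|\le\tfrac14|\Delta\xi|,\qquad |\hat\xi|\le\tfrac14|\hat\zeta| .$$
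So $\Delta\xi/\hat\zeta$ has positive real part there, and modulus between $3/5$ and $5/3$.

Integrate (16) forwards along the front and (14) backwards for the difference. Since $\hat\zeta(t_0)$ stays near a fixed nonzero number, we obtain
$$\Delta\xi(t_0)=\exp\{-2\lambda_0L+E(L)\},\qquad |E(L)|\le4\delta L+C,$$
with $E$ continuous.

The argument of $\Delta\xi(t_0)$ thus tends to $-\infty$ at a linear rate. We choose the $L^{(n)}$ so that $\beta\Delta\xi(t_0)$ is real with sign $(-1)^n$. Since $1<2\omega_0\pm4\delta<2$, estimate (13) gives (b).

*Step 5: proof of (c).* If $\hat\nu$ is constant, the second part of (b) shows that both curves cross this constant infinitely often. If $\hat\nu$ is not constant, the first part shows that both cross every level strictly between $\min\hat\nu$ and $\max\hat\nu$ infinitely often. In either case (c) follows.

*Step 6: proof of (a).* On the central region $|t-t^\pm|\le L$, formula (7) shows that the deviation from the surrounding cover is a positive multiple of
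$$\operatorname{sgn}(q_0)(2+c-3hV)-gR\cos\vartheta+O(\varepsilon).$$
Its first two $\vartheta$-derivatives are $gR\sin\vartheta+O(\varepsilon)$ and $gR\cos\vartheta+O(\varepsilon)$. There is therefore exactly one minimum per period.

Here $R$ and $c$ are close to $1$ and $hV$ is small. The minima are thus negative when $q_0<0$, and also when $q_0>0$ and $g\ge4$. The centre is a minimum for $b_L^+$ and a maximum for $b_L^-$, which gives the parity.

The spectrum of the surrounding cover is $\Lambda(k)+O(\varepsilon^2)$. By (9), the correction is $-2\varepsilon^2D_0hc$ at $k=0$ and $-\varepsilon^2D_1V_\infty$ at $k=\pm k_c$, up to $o(\varepsilon^2)$. The whole spectrum is therefore bounded above by a negative multiple of $\varepsilon^2$. ∎

For (10), conservation of $\mathcal H$ forces the front to have $\nu=0$. Hence $\hat\nu\to0$ uniformly as $\varepsilon\to0$. By (b), any fixed number of the alternating oscillations keeps a size in $\nu$ bounded away from zero. Their size in $\mu$ is of order $\varepsilon^4$, the same order as the distance to the tipping point.

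Admissibility is an open condition, and all the estimates are locally uniform. Proposition 1 and Theorem 1 therefore give snaking on an open set of values of $(p,\Gamma,L_2/L_1,L_d/L_1,d)$.

### 4.2. Stable clusters

**Theorem 2.** *Fix an integer $n$ and a compact range of $\tau$ in $(0,\infty)$. If $h$ is small enough, and then $\varepsilon$ is small enough, each curve of Theorem 1 contains $n$ states, separated from one another by folds, that are linearly exponentially stable to even perturbations in $L^2(\mathbb R)$.*

By Proposition 1, this applies to the sparse cover with $p=1/3$.

*Proof.* We first prove stability in the amplitude equations and then transfer it to (2).

*Step 1: choice of states.* Let $(R,V)$ be the even solution of (10) constructed above, and let a dot denote $\partial_L$. Its left tail is a solution from Lemma 3 evaluated at $X+\ell$. The difference $\ell-L$ is a $C^1$ function of $(r,\nu)$.

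For $h=0$, differentiate the matching condition $\xi=\zeta$ and use the expansion in (14). This gives $\dot r,\dot\nu\to0$, and so $\dot\ell\to1$, as $L\to\infty$. Since $\nu(L)$ changes sign infinitely often, we can fix $n$ values of $L$, separated by oscillations of $\nu$, at which
$$\dot\nu<0<\dot\ell .$$
These derivatives converge as $h\to0$, by the implicit function theorem. The separating folds persist for small $h$ and $\varepsilon$. Fix one of these values of $L$.

*Step 2: the amplitude equations.* Put $H=-\partial_X^2+V$ and $P=4-6hV$. We claim that for small $h$ the problem

$$\tau\lambda\alpha=-H\alpha-Ry,\qquad \lambda y=y''+hPy+2R\alpha \tag{17}$$

has no nonzero even $H^1$ solution with $\operatorname{Re}\lambda\ge0$.

We have $HR=0$ with $R>0$, so $H\ge0$ and its kernel is spanned by $R$. Its spectral gap is uniform for small $h$, because $V$ converges locally to a confining potential and is uniformly large at infinity. By Lemma 3, $R$, $R'$ and $\dot R$ are uniformly $O(e^{-|X|})$. With $\sigma=\sqrt h$ and $z=\sigma X$, we have uniformly
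$$P\to P_0=4-6\tanh^2(z/\sqrt2),\qquad \sigma\dot V\to-\dot\ell\,\phi(|z|),\qquad \phi=\partial_z\tanh^2(z/\sqrt2).$$
On $z>0$, the function $\phi$ is positive, vanishes at $0$, and solves $\phi_{zz}+P_0\phi=0$.

Suppose the claim fails along a sequence $h\to0$. Then $y\ne0$, and we normalize $\|y\|^2=1/\sigma$. From (17),

$$\operatorname{Re}\lambda\,\big(\|y\|^2+2\tau\|\alpha\|^2\big)+\|y'\|^2+2\langle H\alpha,\alpha\rangle=h\int P|y|^2\le5\sigma, \tag{18}$$

$$\operatorname{Im}\lambda\,\big(\|y\|^2-2\tau\|\alpha\|^2\big)=0. \tag{19}$$

By (18), $y$ is uniformly bounded, and $\alpha=\alpha_0R+O(\sigma^{1/2})$ in $H^1$, where $\alpha_0R$ is the projection on $\ker H$. Testing both equations (17) against $R$ gives
$$\tau\lambda\alpha_0\|R\|^2=-\int R^2y,\qquad |\alpha_0|\le C(|\lambda|+\sigma^{1/2}).$$
The first relation bounds $\lambda\alpha_0$, and the second then bounds $\alpha_0$. So $\|\alpha\|$ is bounded, and (19) shows that $\lambda$ is real. Now (18) gives $0\le\lambda\le5h$. It follows that $\int R^2y\to0$ and $y(0)\to0$.

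As a function of $z$, $y$ is bounded in $H^1$. Along a subsequence it converges to a solution of
$$y_{zz}+P_0y=\tilde\lambda y\quad(z>0),\qquad y(0)=0,\qquad \tilde\lambda=\lim\lambda/h\ge0 .$$
The limit is nonzero, because $\int P|y|^2\ge0$ while $P\le-1$ for large $|z|$. Since $\phi$ is the principal Dirichlet eigenfunction, $\tilde\lambda=0$ and the limit is a nonzero multiple of $\phi$. The maximum principle also gives uniform exponential decay of $y$ in $z$.

Differentiating (10) with respect to $L$ gives
$$H\dot R+R\dot V=0,\qquad \dot V''+hP\dot V+2R\dot R=-h\dot\nu .$$
Multiply the equations (17) by $-2\dot R$ and $\dot V$ respectively, add, and integrate:
$$\lambda\Big(\int y\dot V-2\tau\int\alpha\dot R\Big)=-h\dot\nu\int y .$$
The three integrals have orders $\sigma^{-2}$, $1$ and $\sigma^{-1}$. Inserting the limits found above,
$$\lambda=h\sigma\,\frac{\dot\nu}{\dot\ell}\left(\frac{\int_0^\infty\phi}{\int_0^\infty\phi^2}+o(1)\right)<0 .$$
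This contradiction proves the claim.

*Step 3: the nonlocal equation.* Fix such an $h$. The linearization of (2) is $\mu\mathcal A$, where
$$\mathcal A=(1+a)D\Phi(a)=\Lambda+\varepsilon^2\mathcal B,$$
$$\mathcal B\psi=\varepsilon^{-2}a\,\Lambda[\psi]+2Q(\varepsilon^{-2}a,\psi)-\theta_1j[\psi]+O(\varepsilon^2\|\psi\|).$$
The operators $\mathcal B$ are uniformly bounded on $L^2$. Also, uniformly in $x$,
$$\varepsilon^{-2}a=a_0(\varepsilon x)+2a_1(\varepsilon x)\cos k_cx+o(1),$$
where $(a_0,a_1)$ is the real solution of (9) corresponding to $(\pm R,V)$.

Suppose the even spectrum of $\mathcal A$ meets the closed right half-plane along a sequence $\varepsilon\to0$. A rightmost spectral point is an approximate eigenvalue. So there are even $\psi$ with
$$\|\psi\|=1,\qquad \|(\mathcal A-\varepsilon^2D_0\lambda)\psi\|\le\varepsilon^3,\qquad \operatorname{Re}\lambda\ge0 .$$

Pairing with $\psi$ shows that $\lambda$ is bounded and that $\int|\Lambda||\hat\psi|^2=O(\varepsilon^2)$. In particular $\|\Lambda[\psi]\|=O(\varepsilon)$. The zeros of $\Lambda$ are quadratic, so
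$$\psi=\varepsilon^{1/2}\sum_{l=-1}^{1}\psi_l(\varepsilon x)e^{ilk_cx}+O(\varepsilon)\quad\text{in }L^2,$$
with the $\psi_l$ bounded in $H^1$.

Take weak limits and test against slowly modulated waves at $0$ and $\pm k_c$. By (3), $Q$ consists of products and convolutions with finite measures, so it acts on such waves through its symbol. The limits therefore solve the linearization of (9) with eigenvalue $D_0\lambda$.

After the rescaling in Lemma 1, the even functions $\psi_1+\psi_{-1}$ and $\psi_0$ solve (17), and hence vanish. The odd function $\psi_1-\psi_{-1}$ lies in the kernel of $H+\tau\lambda$. It vanishes too, because $H\ge0$ and $\ker H$ is even.

Thus all $\psi_l\to0$ locally in $L^2$. It follows that $(\mathcal A-\mathcal A_\infty)\psi=o(\varepsilon^2)$, where $\mathcal A_\infty$ is the corresponding operator at the surrounding cover. But $\mathcal A_\infty$ is self-adjoint and bounded above by a negative multiple of $\varepsilon^2$, by Step 6 in the proof of Theorem 1. This contradicts $\operatorname{Re}\lambda\ge0$.

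The even spectrum of the bounded operator $\mathcal A$ therefore lies in the open left half-plane, which gives exponential decay. ∎

## 5. Conclusions

The allometric interaction-redistribution model has two unbounded curves of odd and even gap clusters, each with infinitely many folds. This establishes, for an open set of parameters, the kind of diagram that was inferred in [4] from its first few folds.

The mechanism differs from the one described there. It needs neither a subcritical Turing bifurcation of the surrounding cover nor oscillatory tails outside the cluster. For $p=1/3$, allometry supplies the sparse cover and the tipping point at which the clusters appear, and arbitrarily many clusters can be made stable to even perturbations.

The result has four limits:

- The states are one-dimensional and have small amplitude.
- The proof does not cover the dense cover at $p=1/3$, and so does not reach the parameter values computed in [4].
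- We have not decided whether $\hat\nu$ is constant, that is, whether the distant folds accumulate at one aridity or span a pinning interval.
- Stability to odd perturbations, which can slide the pattern under its envelope, remains open.
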